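\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\qp}{q_\perp}
\begin{document}

\begin{center}
{\LARGE\bf Pion diffractive dissociation to two jets\\[4pt] without end-point divergences}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The leading-order collinear amplitude for the coherent dissociation of a pion into two hard jets diverges at the end points of the pion distribution amplitude and has so far been used with an ad hoc cutoff. We calculate the one-gluon exchange contribution at high energy, keeping all transverse momenta and summing the rescatterings in the target. The amplitude is finite. To leading power in the jet transverse momentum $\qp$ it equals the collinear expression with the quark momentum fraction restricted to $z\mu_0/\qp<u<1-(1-z)\mu_0/\qp$. Here $z$ is the momentum fraction of the jet, and $\mu_0$ is given by an explicit integral involving the valence wave function and the dipole cross section. The end-point logarithm is half as large as was assumed. The same region produces jets with equal helicities, without power suppression and with a calculable distribution in $z$. In a saturation model of a heavy nucleus $\mu_0$ grows as $A^{1/6}$, so that color filtering reduces the nonfactorizable term only logarithmically.
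\end{abstract}

\noindent{\large\bf 1.~~}Diffraction on a nucleus was proposed in \cite{BBGG} as a way to select compact configurations of the pion. If the final state consists of two jets with large and opposite transverse momenta, their longitudinal momentum distribution was expected to image the pion distribution amplitude $\phi_\pi$ \cite{FMS,NSS}, and the E791 data \cite{E791} were analyzed on this basis. The QCD hard-scattering amplitude was calculated by Braun, Ivanov, Sch\"afer and Szymanowski \cite{BISS1,BISS2} and by Chernyak and Grozin \cite{Ch}. According to \cite{BISS1}, its imaginary part is proportional to ${\cal I}=\int_0^1du\,\phi_\pi(u)\,{\cal T}(u)$, with
\begin{equation}\label{old}
{\cal T}=\Big[C_F(\rho-1)c+\frac{1+\rho}{2Nu\bar u}\Big]F_\zeta(\zeta)
+\frac{1+\rho}{|u-z|}\Big[C_F(1+\rho)+\frac{\alpha+\beta}{2N}\Big]F_\zeta(x_1)\,.
\end{equation}
Here $u$ and $z$ are the momentum fractions of the quark in the pion and of the quark jet, $\bar u=1-u$, $N$ is the number of colors, $C_F=(N^2-1)/2N$, and
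\begin{equation}\label{abc}
\alpha=\frac zu\,,\qquad \beta=\frac{\bar z}{\bar u}\,,\qquad \rho=\alpha\beta\,,\qquad
c=\frac{\bar z}{u}+\frac{z}{\bar u}\,.
\end{equation}
$F_\zeta$ is the skewed gluon distribution, $\zeta=\qp^2/(z\bar zs)$, and $x_1=\zeta\max(u\bar z,\bar uz)/|u-z|$.

The kernel (\ref{old}) grows as $1/u^2$ and $1/\bar u^2$ at the end points, so the integral ${\cal I}$ does not exist. In \cite{BISS2}, where the real part and quark exchange were added, the divergence was traced to a pinch in the Glauber region, which is absent with the pole prescription of \cite{Ch}. For numerical work it was removed by a cut $u,\bar u>\mu_{\rm IR}^2/\qp^2$ with a free parameter $\mu_{\rm IR}$ \cite{BISS2,Iv}. The effect of a nuclear target on this region was left open.

The question is what replaces the divergent integral. It also arises in the photoproduction of $\pi^0\gamma$ pairs, where a Glauber pinch was found in \cite{NSSW} and where a recent review \cite{GJJZ} lists the existence of a modified factorization formula as an open problem. It is known that the transverse momenta of $t$-channel gluons can regulate end-point singularities \cite{AIPSW}. Fucilla et al.\ \cite{FNSWY} used this to obtain a finite $\pi^0\gamma$ amplitude, with a collinear pion, in the shock-wave formalism. We borrow this idea. For dijets we know of no calculation of the end-point region.

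In this letter we calculate the one-gluon exchange amplitude without expanding in any transverse momentum, and to all orders in the field of the target. The azimuthal integrals turn out to be elementary, and they produce a sharp cutoff on $u$. This allows us to find the complete leading power at large $\qp$, including the constant under the end-point logarithm, and to bound the remainder. We also find a second helicity amplitude of the same power, which has no counterpart in (\ref{old}).

\vskip0.3cm
\noindent{\large\bf 2.~~}We consider forward scattering, $t=0$, from an unpolarized target at $s\gg\qp^2$, with massless quarks. Transverse momenta are written as complex numbers, $p=p_x+ip_y$, with $p\cdot k={\rm Re}\,p^*k$. The quark and the antiquark carry $(u,p)$ and $(\bar u,-p)$ in the pion, and $(z,q)$ and $(\bar z,-q)$ in the final state, where $|q|=\qp$.

In the normalization of \cite{LB} the valence wave function is
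\begin{equation}\label{wf}
\frac{16\pi^3f_\pi}{\sqrt{8N}}\,\frac1{\sqrt2}
\Big[\psi_0\,\big(|{\uparrow\downarrow}\rangle-|{\downarrow\uparrow}\rangle\big)
+\psi_1\,\big(p^*|{\uparrow\uparrow}\rangle+p\,|{\downarrow\downarrow}\rangle\big)\Big],
\end{equation}
with $f_\pi\simeq131$~MeV. The functions $\psi_j(u,|p|)$ are symmetric under $u\leftrightarrow\bar u$ \cite{JMY}, and $\int d^2p\,\psi_0=\phi_\pi(u)$. We assume linear behavior at the end points,
\begin{equation}\label{chi}
\psi_j=u\bar u\,\chi_j(u,|p|)\,,\qquad \chi_j(p)\equiv\chi_j(0,|p|)\,,\qquad
\int d^2p\,\chi_0(p)=\phi_\pi'(0)\,,
\end{equation}
where $\chi_j$ and $\partial_u\chi_j$ are bounded. All formulas below also apply to a collinear pion, $\psi_0=\phi_\pi(u)\delta^2(p)$, $\psi_1=0$.

At high energy the target acts instantaneously and multiplies each parton by a Wilson line $U$ at its transverse position \cite{BKS,Bal}. Let $r_1,r_2,r_3$ be the positions of the quark, the antiquark and the gluon, and let $D_{ij}=1-{\rm tr}\,U(r_i)U^\dagger(r_j)/N$. We need two target averages, integrated over the common impact parameter $r_0$:
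\begin{align}
\int d^2r_0\,\langle D_{12}\rangle&=\kappa\int d^2k\;w(k)\,\big(1-e^{ik\cdot r_{12}}\big)\,,
\qquad \kappa=\frac{2\pi^2\alpha_s}{N}\,,\label{w}\\
\int d^2r_0\,\langle D_{13}D_{32}\rangle&=\kappa\int d^2k_1d^2k_2\;w_2(k_1,k_2)\,
e^{ik_1\cdot r_{13}+ik_2\cdot r_{23}}\,.\label{w2}
\end{align}
The first is half the dipole cross section. The constant $\kappa$ is chosen so that
\begin{equation}\label{F}
F(\mu^2)=\int_{|k|<\mu}d^2k\,|k|^2\,w(k)
\end{equation}
is the gluon distribution $xg(x,\mu^2)$. We write $F=F(\qp^2)$. Since ${\rm tr}\,U\partial U^\dagger=0$, we have $D_{13}=O(|r_{13}|^2)$, and therefore
\begin{equation}\label{mom}
\int d^2k_1\,w_2=\int d^2k_1\,k_1\,w_2=\int d^2k_1\,k_1^*\,w_2=0\,.
\end{equation}
Neither a large-$N$ nor a mean-field approximation is made.

The scheme of the calculation is as follows. As in \cite{BISS1}, we keep the valence state, put the incoming pair on its mass shell, and let the constituents exchange one gluon. Terms proportional to the off-shellness of the pair are converted by the bound-state equation into graphs with a further interaction between the constituents. They are omitted together with those graphs. The momentum fraction $y=|u-z|$ of the gluon is restricted to $y>y_0\sim\qp^2/s$, since slower gluons belong to the target.

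To define the power expansion, we take $\psi_j$, $w$ and $w_2$ to be absolutely integrable (delta functions are allowed) and concentrated at momenta below a scale $\Lambda$. We then let
\[
\lambda=\Lambda/\qp\to0
\]
with $z$, $y_0$ and these functions fixed. Graphs in which no gluon connects the two constituents cannot give $\qp>2\Lambda$ and do not contribute. The perturbative tail of $w$ is discussed separately.

The outgoing pair in the state $\int d^2r_0\,\langle1-S\rangle|\pi\rangle$ again has a wave function of the form (\ref{wf}). We define two amplitudes ${\cal I}_j$ by the replacements
\[
16\pi^3\psi_0\to-g^2\kappa\,{\cal I}_0/\qp^4\,,\qquad
16\pi^3p^*\psi_1\to-g^2\kappa\,{\cal I}_1\,q^*/\qp^5\,.
\]
The square of this wave function times $dz\,d^2q\,dt/(4\pi\cdot16\pi^3)$ is the cross section:
\begin{equation}\label{cross}
\frac{d\sigma}{d\qp^2\,dt\,dz}=\frac{\alpha_s^4f_\pi^2\pi^3}{8N^3\qp^8}
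\Big(|{\cal I}_0|^2+|{\cal I}_1|^2\Big).
\end{equation}
The prefactor is the same as in \cite{BISS1}, so ${\cal I}_0$ can be compared directly with ${\cal I}$.

\vskip0.3cm
\noindent{\large\bf 3.~~}It is enough to consider $u>z$, when the quark emits the gluon and the antiquark absorbs it. Then $\alpha<1<\beta$. The region $u<z$ gives the same expression with $z\leftrightarrow\bar z$.

We use light-front perturbation theory \cite{LB}, with the spinor normalization factors included in the vertices. Emission of a gluon of helicity $+$ or $-$ gives $\sqrt2\,g\,v^*$ or $\sqrt2\,g\,v$, respectively, and absorption gives the complex conjugate. Here $v$ is the transverse velocity (momentum divided by momentum fraction) of the gluon relative to the accompanying fermion. If the helicities of the gluon and the fermion have opposite signs, there is an extra factor $\alpha$ on the quark line and $1/\beta$ on the antiquark line. The gluon line gives $1/y$, instantaneous exchange gives $4g^2/y^2$, and the opposite color charges give an overall minus sign.

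In the absence of the target, set
\[
Q=q-\alpha p\,,\qquad R=q-\beta p\,.
\]
The relative velocities are $-Q/(\alpha y)$ at emission and $-R/y$ at absorption. The squared mass of the three-parton state exceeds that of the initial pair by $|Q|^2/(\alpha y)$ and that of the final pair by $|R|^2/(\beta y)$. The squared masses of the two pairs therefore differ by
\begin{equation}\label{Delta}
\Delta=\frac{\qp^2-\rho|p|^2}{z\bar z}=\frac{|Q|^2}{\alpha y}-\frac{|R|^2}{\beta y}\,.
\end{equation}
The product of the vertices, summed over the gluon helicity, is $2g^2n_j/(\rho y^2)$, where
\begin{equation}\label{n}
n_0=Q^*R+\rho\,QR^*\quad(\uparrow\downarrow)\,,\qquad
n_1=\beta\,Q^*R+\alpha\,QR^*\quad(\uparrow\uparrow)\,.
\end{equation}
The other two helicity states follow by reflection.

There are three time orderings. Omitting $g^2$ and color, an exchange completed before the target gives $K_-$, and an exchange that begins after it gives $L$:
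\begin{equation}\label{KL}
K_\pm(q,p)=\frac{4-2n_j/(\beta|Q|^2)}{y^2(\Delta\pm i0)}\,,\qquad
L(q,p)=\frac{2n_j/(\alpha|R|^2)-4}{y^2(\Delta+i0)}\,.
\end{equation}
If the gluon crosses the target while the quark and the antiquark receive momenta $k_1$ and $k_2$, the result is $-H(\alpha p+k_1,\beta(p-k_2))$, where
\begin{equation}\label{H}
H(a,b)=\frac{2n_j}{y\,|Q|^2|R|^2}\bigg|_{Q=q-a,\;R=q-b}\,.
\end{equation}
From (\ref{Delta}) we obtain the identity
\begin{equation}\label{id}
L(q,p)=H(\alpha p,\beta p)-K_+(q,p)\,.
\end{equation}
It shows that the three orderings cancel for $\Delta\ne0$ when there is no target, as they must.

The color factor of the first two orderings is $C_FD_{12}$. For the third, the Fierz identity gives
\[
C_F-\frac1N\,{\rm tr}\big[t^aU(r_1)t^bU^\dagger(r_2)\big]U^{ab}(r_3)
=\frac N2\big(D_{13}+D_{32}-D_{13}D_{32}\big)-\frac{D_{12}}{2N}\,.
\]
We insert (\ref{w}) and (\ref{w2}) and write $p'=p+k$. The first two orderings contribute $C_F[K_-(q,p)-K_-(q-k,p)]$ and $C_F[L(q,p)-L(q,p')]$. Adding the third and using (\ref{id}), we find
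\begin{align}
{\cal I}_j={}&-\qp^4\int_{z+y_0}^1\!du\int d^2p\;\psi_j\Big(\frac{p^*q}{\qp}\Big)^{j}
\bigg[\int d^2k\;w\,W\nonumber\\
&\qquad+\frac N2\int d^2k_1d^2k_2\;w_2\,H\big(\alpha p+k_1,\beta(p-k_2)\big)\bigg]
+(z\leftrightarrow\bar z)\,,\label{exact}\\[4pt]
W={}&C_F\big[K_-(q,p)-K_-(q-k,p)-K_+(q,p)+K_+(q,p')\big]\nonumber\\
&+\frac N2\big[H(\alpha p+k,\beta p)-H(\alpha p,\beta p)\big]\nonumber\\
&+\frac N2H(\alpha p,\beta p')-\frac1{2N}H(\alpha p+k,\beta p')-C_FH(\alpha p',\beta p')\,.\label{W}
\end{align}
No expansion in transverse momenta has been made.

We now do the azimuthal integrals, assuming $|p|+|k|<\qp$. The function $H(a,b)$ is harmonic in $a$ for $|a|<\qp$, so the second line of (\ref{W}) vanishes on averaging over the direction of $k$. By rotational invariance we may also average any term of (\ref{exact}) over the direction of $q$. Expanding each factor in a geometric series gives
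\begin{equation}\label{av}
\Big\langle\frac1{(q-a)(q-b)^*}\Big\rangle
=\frac{\Theta(\qp-|a|)-\Theta(|b|-\qp)}{\qp^2-ab^*}\,.
\end{equation}
The same series give, for $|a|<\qp$ and with $\Theta_b=\Theta(\qp-|b|)$,
\begin{align}
j=0:\qquad\langle H\rangle&=\frac2y\,\Theta_b\Big[\frac1{\qp^2-ab^*}+\frac\rho{\qp^2-a^*b}\Big],\label{H0}\\
j=1:\qquad\langle qH\rangle&=\frac2y\,\Theta_b\Big[\frac{\beta a}{\qp^2-ab^*}+\frac{\alpha b}{\qp^2-a^*b}\Big]
-\frac{2\beta}{y\,b^*}(1-\Theta_b)\,.\label{H1}
\end{align}
The direction of $p$ enters $K_\pm$ only through $R/Q=1-(\beta-\alpha)p/q+\dots$, which is holomorphic in $p$, and through its conjugate. Using $2-\alpha-1/\beta=y(1+y)/(u\bar z)$ and $\beta-\alpha=y/(u\bar u)$, we get for the average over the relative azimuth
\begin{equation}\label{Kav}
\langle K_\pm\rangle_{j=0}=\frac{V}{\qp^2-\rho|p|^2\pm i0}\,,\qquad
\langle p^*qK_\pm\rangle_{j=1}=\frac{2\rho|p|^2/y}{\qp^2-\rho|p|^2\pm i0}\,.
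\end{equation}
Here
\begin{equation}\label{V}
V=2\alpha\Big(1+\frac1y\Big)=\frac{1+\rho}{y}-c
\end{equation}
is the evolution kernel of the distribution amplitude \cite{LB,ER}.

For a collinear pion these averages give the impact factor in closed form. Write $\langle W\rangle=-J/\qp^2$ and $\tau=|k|^2/\qp^2$. For $\tau<1$,
\begin{align}
J={}&C_FV\Big[\frac1{1-\tau}-\frac1{1-\rho\tau+i0}\Big]\nonumber\\
&+\frac{2(1+\rho)}y\,\Theta(1-\beta^2\tau)
\Big[\frac{C_F\,\rho\tau}{1-\rho\tau}+\frac1{2N}\,\frac{\beta\tau}{1-\beta\tau}\Big].\label{J}
\end{align}
For $\tau>1$ we use (\ref{av}) for the crossing terms and $\langle Q/R\rangle=\alpha/\beta$ in $L(q,k)$, and obtain
\begin{equation}\label{J2}
J=C_FV\Big[\frac1{\tau-1}-\frac1{1-\rho\tau+i0}\Big]
+\frac{1+\rho}y\Big[N+\frac1{N(\beta\tau-1)}\Big].
\end{equation}

We return to general $p$ and extract the leading power. The expansion needs care, because $\beta$ and $\rho$ are unbounded as $\bar u\to0$.

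Consider first the $K$ terms. By (\ref{Kav}) each has a denominator $X-\rho Y\pm i0$, with $X=\qp^2$ or $|q-k|^2$ and $Y=|p|^2$ or $|p'|^2$. For $j=0$ we expand it to first order in $Y$. With $\eta=z\bar zY/X$, the exact remainder is
\begin{equation}\label{rem}
\frac{(z\bar z)^2Y^2}{X^3}\int_{z+y_0}^1\frac{du\;V\chi_0}{u\bar u-\eta\pm i0}
=O\Big(\frac{\Lambda^4}{\qp^6}\ln\lambda\Big),
\end{equation}
since the numerator has a bounded derivative and the integral is thus $O(\ln\eta)$. This changes ${\cal I}_0$ by $O(\lambda^2\ln\lambda)$. In the retained terms we use $\langle|q-k|^{-2}\rangle=1/(\qp^2-|k|^2)$ and $\langle|p'|^2\rangle=|p|^2+|k|^2$. To the same accuracy the first line of (\ref{W}) becomes
\begin{equation}\label{line1}
-C_FV(1-\rho)\,|k|^2/\qp^4\,.
\end{equation}
For $j=1$ we set $Y=0$ in the denominators. Since $\psi_1\rho=z\bar z\chi_1$, the error is again an integral of the type (\ref{rem}), and it changes ${\cal I}_1$ by $O(\lambda\ln\lambda)$. The four terms that remain are proportional to
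\[
\frac{p^*p'}{\qp^2}-\frac{|p|^2\,q}{(q-k)\,|q-k|^2}\,.
\]
The average of this expression over the direction of $k$ is $O(\lambda^4)$, and it contributes $O(\lambda)$ to ${\cal I}_1$.

Next consider the $H$ terms. Where $\Theta_b=1$ we have $|ab|<2\Lambda\qp$, so the denominators in (\ref{H0}) and (\ref{H1}) can be expanded uniformly in $u$. For $j=0$ we keep the terms of order zero and one in $a$. For $\lambda<1/4$ the remainder of each fraction is at most $2|a|^2|b|^2/\qp^6$. Since $b=\beta p'$ and $\psi_0(1+\rho)$ is bounded, its contribution to ${\cal I}_0$ is at most a constant times
\begin{equation}\label{rem2}
\frac{\Lambda^2|p'|^2}{\qp^2}\int_{\bar z|p'|/\qp}^1\frac{d\bar u}{\bar u^2}=O(\Lambda^2\lambda)\,.
\end{equation}
For $j=1$ we keep the terms independent of $a$ and the term $2\Theta_b\beta a/(y\qp^2)$. The remainder is $O(\Theta_b\,\beta^2\Lambda^2|p'|/\qp^4)$. Its integral with $\psi_1$ is logarithmic and contributes $O(\lambda\ln\lambda)$ to ${\cal I}_1$.

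These bounds also apply to the $w_2$ term in (\ref{exact}), with $p'$ replaced by $p-k_2$. Its retained terms are at most linear in $k_1$ and $k_1^*$, and they vanish by (\ref{mom}). Hence the leading power depends on the target only through the dipole cross section, however strong the rescattering is.

In the last line of (\ref{W}) the terms independent of $a$ cancel, and the linear terms combine into
\begin{equation}\label{comb}
\frac N2\,\alpha p-\frac{\alpha p+k}{2N}-C_F\,\alpha p'=-\Big(C_F\alpha+\frac1{2N}\Big)k\,.
\end{equation}
The imaginary parts of $k^*p'$ and $p^*k$ are odd under reflection and integrate to zero. For $j=1$ this leaves
\[
\qp\int d^2p\,d^2k\;w\,(p\cdot k)\int_{z+y_0}^1\!du\;\psi_1\,\frac\beta y
\Big(2C_F\alpha+\frac1N\Big)\Theta(\qp-\beta|p'|)\,.
\]
Since $p\cdot k$ is odd in $k$, we may replace $\Theta$ by $\Theta-1$. The $u$ integral then covers only $\bar u<\bar z|p'|/\qp$, where $\psi_1\beta/y=\chi_1(p)+O(\bar u)$ and $\alpha=z+O(\bar u)$. Multiplied by $\qp$, it gives $-\bar z\,(2C_Fz+1/N)\,\chi_1(p)\,|p'|+O(\lambda)$.

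Collecting the terms and adding the region $u<z$, we arrive at
\begin{align}
{\cal I}_0={}&\int_{z+y_0}^1\!du\,\bigg\{C_FV(1-\rho)\,\phi_\pi(u)\,F
+\frac{1+\rho}y\Big(2C_F\rho+\frac\beta N\Big)\,\Phi\Big(u,\frac{\bar u\,\qp}{\bar z}\Big)\bigg\}\nonumber\\
&+(z\leftrightarrow\bar z)+O(\lambda)\,,\label{I0}\\[4pt]
{\cal I}_1={}&-\Big(4C_Fz\bar z+\frac1N\Big)\int d^2p\,d^2k\;\chi_1(p)\,w(k)\,(p\cdot k)\,|p+k|
+O(\lambda\ln\lambda)\,,\label{I1}
\end{align}
where
\begin{equation}\label{Phi}
\Phi(u,\mu)=\int d^2p\,d^2k\;\psi_0(u,|p|)\,w(k)\;k\cdot(p+k)\;\Theta(\mu-|p+k|)\,.
\end{equation}
Eqs.~(\ref{I0})--(\ref{Phi}) are our main result. They are finite and contain no infrared parameter.

\vskip0.3cm
\noindent{\large\bf 4.~~}Let us compare this result with (\ref{old}), first away from the end points. For $\mu>2\Lambda$ we have $\Phi(u,\mu)=\phi_\pi(u)F$. The integrand of (\ref{I0}) is then $\phi_\pi(u)FT$, with
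\begin{equation}\label{T}
T=C_F(\rho-1)c+\frac{1+\rho}y\Big[C_F(1+\rho)+\frac\beta N\Big].
\end{equation}
Since $1/(u\bar u)=(\beta-\alpha)/y$, the product $FT$ is exactly (\ref{old}) for an $x$-independent gluon distribution. Thus we reproduce the kernel of \cite{BISS1}, including its normalization, rather than the end-point-finite kernel of \cite{Ch}. No prescription for poles in the gluon momentum fraction had to be chosen. In partial fractions,
\begin{equation}\label{pf}
u\bar u\,T=\frac{2Nz\bar z}{y}+\Big(2C_Fz+\frac1N\Big)\frac{z\bar z}{\bar u}+\frac{\bar z}N-2C_Fzu\,.
\end{equation}
For $u<z$, $T$ is defined by the substitution $u\to\bar u$, $z\to\bar z$.

The pole at $y=0$ gives the energy logarithm $4N\phi_\pi(z)F\ln(1/y_0)$ of \cite{BISS1}. It also provides a check of the unexpanded formulas. For $y\to0$ both (\ref{J}) and (\ref{J2}) reduce to $(2N/y)\,|k|^2/\big|\qp^2-|k|^2\big|$, which has the form of the azimuthally averaged real-emission term of the BFKL equation \cite{BFKL}. The singularity at $|k|=\qp$ belongs to the radiative corrections to the mechanism of \cite{NSS}, in which the target supplies the whole jet momentum. It lies outside the range $|k|\ll\qp$ that builds up $F$.

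The pole at $\bar u=0$ is the end-point singularity. At fixed $p$ and $k$ it is cut off in (\ref{I0}) at $\bar u=\bar z|p+k|/\qp$. This is where the denominator $|R|^2$ can vanish; it corresponds to the quark propagator already singled out in \cite{BISS1}. Let us move the cutoff to $\bar z\mu/\qp$, with an arbitrary fixed $\mu$. The bounded terms of the integrand change the integral by $O(\lambda)$. By (\ref{pf}), the pole leaves the additional term
\[
z\bar z\,\Big(2C_Fz+\frac1N\Big)\,\chi_0(p)\,\ln\frac{\mu}{|p+k|}\,,
\]
to be integrated with $w(k)\,k\cdot(p+k)$. Adding the other end point and using $2C_F+2/N=N+1/N$, we get
\begin{align}
{\cal I}_0&=F\int_{z\mu/\qp}^{1-\bar z\mu/\qp}\!du\;\Theta(y-y_0)\,\phi_\pi(u)\,T
+\Big(N+\frac1N\Big)z\bar z\;G(\mu)+O(\lambda)\,,\label{fact}\\
G(\mu)&=\int d^2p\,d^2k\;\chi_0(p)\,w(k)\;k\cdot(p+k)\,\ln\frac\mu{|p+k|}\,.\label{G}
\end{align}
The dependence on $\mu$ cancels between the two terms. The violation of collinear factorization in ${\cal I}_0$ is thus contained in one number $G$, which depends neither on $z$ nor on $\qp$.

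If $\phi_\pi'(0)F\neq0$, we can write $G(\mu)=\phi'_\pi(0)F\ln(\mu/\mu_0)$. The angular integral in (\ref{G}) follows from the Fourier series $\ln|p+k|=\ln k_>+(k_</k_>)\cos\theta-\dots$, where $k_>$ and $k_<$ are the larger and the smaller of $|p|$ and $|k|$. We find
\begin{equation}\label{mu0}
\ln\mu_0^2=\frac1{\phi_\pi'(0)F}\int d^2p\,d^2k\;\chi_0(p)\,w(k)\,
\Big[\,|k|^2\ln k_>^2+k_<^2\,\Big].
\end{equation}

In the eikonal limit $F$ does not depend on $x$. We do not rederive this dependence, but it can be restored by matching to (\ref{old}). For $u>z$ one has $x_1-\zeta=\zeta z\bar u/y$. The part of (\ref{old}) proportional to $F_\zeta(x_1)-F_\zeta(\zeta)$ therefore gives a convergent integral at the end points, provided $F_\zeta$ is H\"older continuous at $x=\zeta$. Taking this part from \cite{BISS1} and identifying $F$ with $F_\zeta(\zeta)$, we obtain
\begin{equation}\label{final}
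{\cal I}_0=\int_{z\mu_0/\qp}^{1-\bar z\mu_0/\qp}du\;\phi_\pi(u)\,{\cal T}(u)
\end{equation}
up to power corrections. The limits are linear in $1/\qp$. The end-point logarithm is therefore $\ln(\qp/\mu_0)$, and the coefficient of $\ln\qp$ is half of that assumed in \cite{BISS1,BISS2}.

The amplitude ${\cal I}_1$ comes entirely from the end points. The angular average of $(p\cdot k)|p+k|$ is positive for $p,k\ne0$, so (\ref{I1}) does not vanish if $\chi_1(p)$ and $w(k)$ are nonzero and of fixed sign. Jets with equal helicities, a higher-twist effect in \cite{NSS}, then contribute to the cross section at the leading order $1/\qp^8$. Their distribution is proportional to $[1+2(N^2-1)z\bar z]^2=(1+16z\bar z)^2$, whatever the shapes of $\chi_1$ and $w$.

\vskip0.3cm
\noindent{\large\bf 5.~~}For illustration we evaluate these expressions in simple models. With the asymptotic distribution amplitude $\phi_\pi=6u\bar u$, Eqs.~(\ref{pf}) and (\ref{fact}) give, for $y_0\ll1$,
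\begin{equation}\label{as}
\frac{{\cal I}_0}{6F}=z\bar z\Big[2N\ln\frac{z\bar z}{y_0^2}
+\Big(N+\frac1N\Big)\ln\frac\qp{\mu_0}-3C_F-\frac2N\Big]+\frac1N\,.
\end{equation}

Consider next a collinear pion and a target with a perturbative tail. Our estimates hold at each fixed $|k|\ll\qp$, and $\Phi(u,\mu)=\phi_\pi(u)F(\mu^2)$. The scale of the gluon distribution in the singular term is thus determined:
\begin{equation}\label{scale}
\mu=\qp\,\min\Big(\frac uz,\frac{\bar u}{\bar z}\Big).
\end{equation}
This replaces the ansatz $\mu^2=\qp^2u\bar u/(z\bar z)$ of \cite{BISS1}. If $F(\mu^2)\propto\mu^{2\gamma}$ with small $\gamma$, the end-point enhancement is $1/(2\gamma)$ instead of $1/\gamma$. For a quark target, $F(\mu^2)=(\alpha_sC_F/\pi)\ln(\mu^2/m^2)$ above an infrared cutoff $m$, and the end points give the double logarithm
\[
\frac{\alpha_sC_F}{4\pi}\Big(N+\frac1N\Big)z\bar z\,\phi_\pi'(0)\,\ln^2\frac{\qp^2}{m^2}\,.
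\]

Finally, take a nucleus of uniform thickness with $\langle D_{12}\rangle=1-\exp(-Q_s^2|r_{12}|^2/4)$ \cite{GBW}. Then $w\propto\exp(-|k|^2/Q_s^2)$, with $Q_s^2\propto A^{1/3}$ and $F\propto A$. For the pion take $\chi_j(p)=c_j\exp(-|p|^2/p_0^2)/(\pi p_0^2)$, and neglect the exponentially small tails at momenta of order $\qp$. The sum $p'=p+k$ is Gaussian with mean square $\Sigma=p_0^2+Q_s^2$, so $\xi=|p'|^2/\Sigma$ is distributed as $e^{-\xi}d\xi$. At fixed $p'$ the mean value of $k\cdot p'$ is $Q_s^2\,\xi$, and that of $p\cdot k$ is $(\xi-1)\,p_0^2Q_s^2/\Sigma$. Eqs.~(\ref{G}) and (\ref{I1}) reduce to the integrals
\[
\int_0^\infty d\xi\,e^{-\xi}\,\xi\ln\xi=1-\gamma_E\,,\qquad
\int_0^\infty d\xi\,e^{-\xi}(\xi-1)\sqrt\xi=\frac{\sqrt\pi}4\,,
\]
and we find
\begin{equation}\label{nucl}
\mu_0^2=e^{1-\gamma_E}\big(p_0^2+Q_s^2\big)\,,\qquad
\frac{{\cal I}_1}F=-\Big(4C_Fz\bar z+\frac1N\Big)\frac{\sqrt\pi\,c_1\,p_0^2}{4\sqrt{p_0^2+Q_s^2}}\,.
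\end{equation}
The cutoff does grow with the size of the nucleus, as suggested in \cite{BISS1}, but as $A^{1/6}$ rather than $A^{1/3}$. For $p_0\ll Q_s\ll\qp$ the scale $\mu_0$ is a property of the target alone, and the pion enters ${\cal I}_0$ only through $\phi_\pi$. In this regime
\begin{equation}\label{A}
\frac{d}{d\ln A}\,\frac{{\cal I}_0}F=-\frac16\Big(N+\frac1N\Big)z\bar z\,\phi_\pi'(0)\,.
\end{equation}
This violation of the color-transparency law ${\cal I}_0\propto A$ does not decrease with $\qp$, and it is proportional to the slope of the distribution amplitude at the end point. The equal-helicity amplitude is filtered more strongly, ${\cal I}_1/F\propto A^{-1/6}$.

In summary, the divergent collinear integral for hard dijet production by pions is replaced by the finite expressions (\ref{I0}) and (\ref{I1}). The first of these is the collinear integral with the calculable limits of (\ref{mu0}) and (\ref{final}). These are statements about one-gluon exchange in the valence state at high energy, not an all-order factorization theorem. Sudakov corrections and quark exchange are not included. Nor are higher Fock states and further soft interactions of the slow constituent, which on a nucleon may change the values of $\mu_0$ and ${\cal I}_1$. The first power correction is of order $\Lambda/\qp$, so at E791 momenta the unexpanded amplitude (\ref{exact}) is the better starting point for a comparison with data.

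\end{document}
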